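\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Tree}{\mathcal{T}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Commability of groups with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two locally compact groups are commable if they are joined by a chain of continuous proper homomorphisms with cocompact image. Their distance is the length of a shortest chain. Carette proved that the groups quasi-isometric to the $3$-regular tree form one commability class, of diameter $6$. We extend his classification to all accessible groups with a free part, and compute their distances from their one-ended factors up to an absolute additive constant. We also show that commability distance is unbounded, even within one class of finitely presented groups. In fact every connected countable graph is quasi-isometric to a commability class.
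\end{abstract}

\maketitle

\section{Results}

A homomorphism between locally compact (l.c.) groups is \textbf{copci} if it is continuous, proper and has cocompact image. Following Cornulier \cite{Cor15,Cor18}, a \textbf{commation} of length $n$ is a chain of l.c.\ groups $G_0,\dots,G_n$ in which neighbours are related by a copci homomorphism in one direction or the other. Groups joined by a commation are \textbf{commable}. The \textbf{distance} $d(G,H)$ is the least length of such a commation, or $\infty$ if there is none.

Carette \cite{Car18} proved that the compactly generated groups quasi-isometric to the $3$-regular tree form a single commability class $\Tree$, and that $\Tree$ has diameter exactly $6$. This answered Cornulier's question whether a finite distance can exceed $4$. We know of no finite distance greater than $6$ in the literature.

For other groups with infinitely many ends, the quasi-isometric classification reduces to that of the one-ended factors, provided the groups are accessible. This is due to Papasoglu and Whyte \cite{PW02}, and to Mandal--Tomar and Giersbach for totally disconnected groups \cite{MT,Gie26}. Commability is finer. Carette and Tessera observed that $\Gamma_1*\ZZ$ and $\Gamma_2*\ZZ$ are not commable when the $\Gamma_i$ are incommensurable cocompact lattices in $\mathrm{SL}_2(\mathbf C)$, see \cite{Cor15}.

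This paper extends both the upper and the lower bound of \cite{Car18}. Let $G$ be a compactly generated l.c.\ group. A \textbf{terminal tree} for $G$ is a tree on which $G$ acts without inversions, with finitely many orbits, with compact open edge stabilizers, and with compactly generated vertex stabilizers having at most one end. If there is one, $G$ is \textbf{accessible}. The one-ended vertex stabilizers do not depend on the tree and are called the \textbf{factors} of $G$. We say that $G$ has a \textbf{free part} if, in some terminal tree, the vertices with compact stabilizer span a forest having a component with infinitely many ends. Examples are all groups in $\Tree$, and $\Gamma*\FF_2$ for any finitely generated accessible group $\Gamma$. Here $\FF_n$ is free of rank $n$.

Define $d_0$ like $d$, using only groups that have a compact open subgroup. Let $D(G,G')$ be the Hausdorff distance, with respect to $d_0$, between the set of factors of $G$ and that of $G'$. It is $0$ if both sets are empty and $\infty$ if just one is.

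\begin{alphtheorem}\label{thm:A}
There is an absolute constant $c_0$ such that any two accessible l.c.\ groups $G,G'$ with a free part satisfy
\[ D(G,G')\le d(G,G')\le D(G,G')+c_0 .\]
In particular, they are commable if and only if $D(G,G')<\infty$.
\end{alphtheorem}

The case with no factors is Carette's theorem that $\Tree$ is one class of finite diameter. As another example, the groups $(\FF_3\times\FF_3)*\FF_n$ with $n\ge2$, which are quasi-isometric by \cite{Why99}, are all commable, although their Euler characteristics $4-n$ take both signs.

\begin{corollary}\label{cor:rf}
Two finitely presented residually finite groups $G,G'$ with infinitely many ends are commable if and only if $D(G,G')<\infty$.
\end{corollary}

Our second theorem shows that no bound on the diameter holds in general, and that there is no restriction on the large-scale shape of a class.

\begin{alphtheorem}\label{thm:B}
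Let $\Theta$ be a connected countable simplicial graph with at least one edge. There are finitely generated groups $G_v$, indexed by the vertices of $\Theta$, such that:
\begin{enumerate}
\item $d(G_v,G_w)=2\,d_\Theta(v,w)$ for all $v,w$;
\item every l.c.\ group commable with them is at distance at most $2$ from some $G_v$.
\end{enumerate}
If the vertex set is an initial segment of $\mathbf N$, or all of $\mathbf N$, and the edge set is recursively enumerable, then the $G_v$ can be taken finitely presented.
\end{alphtheorem}

Taking $\Theta$ to be a ray gives:

\begin{corollary}
There are finitely presented groups $G_0,G_1,\dots$ with $d(G_m,G_n)=2|m-n|$. Their commability class has infinite diameter, and every natural number is the distance between two of its members.
\end{corollary}

\begin{remark}
The free part cannot be omitted from Theorem~\ref{thm:A}, see Remark~\ref{rem:needed}. We do not determine the best value of $c_0$; on $\Tree$ the sharp bound remains Carette's. The groups in Theorem~\ref{thm:B} have torsion and are not residually finite, and the proof uses both features.
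\end{remark}

Section~\ref{sec:outline} records the key statements and deduces Theorem~\ref{thm:B} and Corollary~\ref{cor:rf}. Section~\ref{sec:prelim} introduces the combinatorial tools, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:upper}. Sections~\ref{sec:rigid} and~\ref{sec:lower} prove the two statements behind Theorem~\ref{thm:B}.

\section{Detailed outline}\label{sec:outline}

\subsection{Upper bounds}
We attach one-ended groups to some vertices of the edge-indexed graphs used in \cite{Car18}, and call the result a pattern. Moves on patterns induce copci homomorphisms. A free part allows us to bring any pattern to the form of a star with boundedly many arrows (Proposition~\ref{prop:star}). Commations between the factors then lift to commations between stars, arrow for arrow.

\subsection{Rigid groups}
An l.c.\ group is \textbf{of type $A$} if it has a compact open normal subgroup with quotient isomorphic to the discrete group $A$. The following is proved in Section~\ref{sec:rigid}.

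\begin{theorem}\label{thm:rigid}
Every countable group $P$ embeds in a finitely generated one-ended group $A$ such that:
\begin{enumerate}
\item the embedding induces a bijection on conjugacy classes of finite subgroups;
\item $A$ has no proper subgroup of finite index, no nontrivial finite normal subgroup and no outer automorphism;
\item if $M\to L$ is copci, $M$ is of type $A$ and $L$ has a compact open subgroup, then $L$ is of type $A$.
\end{enumerate}
If $P$ is recursively presented, then $A$ can be taken finitely presented.
\end{theorem}

Property (3) is a strong form of the graphical discreteness studied in \cite{MSSW}.

\subsection{The examples}\label{sec:examples}
Number the vertices of $\Theta$. Let $P_\Theta$ have generators $x_v$ and $t_{vw}$, for vertices $v<w$. Its relators are all $x_v^2$, together with $[x_v,t_{vw}x_wt_{vw}^{-1}]$ for each edge $e=\{v,w\}$. Put
\[E_v=\langle x_v\rangle\cong\ZZ/2,\qquad F_e=\langle x_v,\,t_{vw}x_wt_{vw}^{-1}\rangle\cong(\ZZ/2)^2 .\]
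The group $P_\Theta$ arises from the free product of the $E_v$ by amalgamating the $F_e$ and forming HNN extensions. Hence each finite subgroup is conjugate into some $F_e$. The abelianization separates the $E_v$, the $F_e$, and the third subgroups of order $2$ of the various $F_e$.

Let $A$ and $C$ be given by Theorem~\ref{thm:rigid} for $P_\Theta$ and for the trivial group respectively. Then $C$ is torsion-free. Order the conjugacy classes of nontrivial finite subgroups of $A$ by inclusion. The comparability graph $\Theta'$ of this order is the barycentric subdivision of $\Theta$ with a pendant edge added at each midpoint. Define
\[G_v=A*_{E_v}(E_v\times C).\]

\begin{prop}\label{prop:position}
To each l.c.\ group $G$ commable with some $G_v$ one can assign a conjugacy class $\lambda(G)$ of nontrivial finite subgroups of $A$ so that:
\begin{enumerate}
\item $\lambda(G_v)=E_v$;
\item if there is a copci $G\to G'$, then $\lambda(G)\le\lambda(G')$;
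\item for each edge $e$ of $\Theta$ there is an l.c.\ group $L_e$ that receives a copci from every such $G$ with $\lambda(G)\le F_e$.
\end{enumerate}
\end{prop}

This is proved in Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An edge $e=\{v,w\}$ gives a commation $G_v\to L_e\leftarrow G_w$. So $d(G_v,G_w)\le 2d_\Theta(v,w)$ for all $v,w$. Conversely, $\lambda$ maps a commation to a path in $\Theta'$, and the distance from $E_v$ to $E_w$ in $\Theta'$ is $2d_\Theta(v,w)$.

Any $G$ in the class satisfies $\lambda(G)\le F_e$ for some $e$. Thus $G\to L_e\leftarrow G_v$ for $v\in e$. Under the last hypothesis $P_\Theta$ is recursively presented, so $A$, $C$ and $G_v$ can be taken finitely presented.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rf}}
The group $G$ is accessible \cite{Dun85}. Take a normal subgroup of finite index meeting the finite stabilizers of a terminal tree trivially. It has the form $\Gamma_1*\dots*\Gamma_k*\FF_r$ with $\Gamma_i$ one-ended and $k+r\ge2$. Map it onto $Q_1*\dots*Q_k*\FF_r$, where $Q_i$ is a finite quotient of $\Gamma_i$ of order at least $3$. The target has a nonabelian free subgroup of finite index, whose preimage has a nonabelian free group as a free factor. So $G$, and likewise $G'$, has a subgroup of finite index with a free part. Now apply Theorem~\ref{thm:A} and Lemma~\ref{lem:factors} below.\qed

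\section{Preliminaries}\label{sec:prelim}

\subsection{Accessible groups}
We use the following standard facts, for which see \cite{KM08} and \cite[\S19.4]{Cor18}.
\begin{itemize}
\item Commability preserves compact generation and quasi-isometry type.
\item Among compactly generated l.c.\ groups, being accessible with infinitely many ends is a quasi-isometry invariant.
\item A one-ended compactly generated group acting on a tree without inversions and with compact open edge stabilizers fixes a unique vertex. This is why the factors do not depend on the terminal tree.
\end{itemize}

\begin{lemma}\label{lem:open}
Let $\varphi\colon G\to G'$ be copci and $O\le G'$ open. Then $\varphi^{-1}(O)\to O$ is copci, and $G$ has finitely many orbits on $G'/O$.
\end{lemma}
\begin{proof}
The $O$-orbits in the compact space $\varphi(G)\backslash G'$ are open, so they are compact and finite in number. One of them is $(O\cap\varphi(G))\backslash O$.
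\end{proof}

\begin{lemma}\label{lem:factors}
Let $G\to G'$ be a copci between accessible groups. Every terminal tree for $G'$ is terminal for $G$, and $G_x\to G'_x$ is copci for each of its vertices $x$. Consequently $D\le d$ on accessible groups with infinitely many ends.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:open} and gives $D(G,G')\le1$. In a commation starting at an accessible group with infinitely many ends, every group is accessible. Now use the triangle inequality for $D$.
\end{proof}

\subsection{Patterns and their universal groups}
Graphs are in the sense of Serre \cite{Ser80}: each edge $e$ is oriented and has an inverse $\bar e$.

\begin{definition}
A \textbf{pattern} $\Pi$ is a finite connected graph, with at least one edge, together with:
\begin{itemize}
\item for each vertex $v$, an l.c.\ group $\Gamma_v$ that is either noncompact or trivial; in the second case $v$ is \textbf{plain};
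\item for each edge $e$ starting at $v$, a \textbf{label} $(U_e,m_e)$, where $U_e\le\Gamma_v$ is compact open and $m_e\ge1$ is an integer, the \textbf{index} of $e$.
\end{itemize}
An \textbf{$(a,b)$-edge} between plain vertices is one with $m_e=a$ and $m_{\bar e}=b$.
\end{definition}

A \textbf{$\Pi$-structure} on a tree consists of a graph map $p$ to $\Pi$ and a \textbf{chart} at each vertex $x$. For every edge $e$ starting at $v=p(x)$, the chart maps the lifts of $e$ starting at $x$ onto $\Gamma_v/U_e$ in an $m_e$-to-one fashion. Charts at $x$ that differ by a single left translation from $\Gamma_v$ are identified.

Working outwards from an edge, one constructs such a tree $T_\Pi$. In the same way one sees that it is unique, and that its automorphisms act transitively on each fibre of $p$. Let $\UU(\Pi)$ be the automorphism group of the structure, with the topology of pointwise convergence. If all vertices are plain, this is the deck group of \cite{BK90}. In general it is a special case of the universal groups of Smith and Reid--Smith \cite{Smi17,RS}.

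\begin{lemma}\label{lem:universal}
The edge stabilizers of $\UU(\Pi)$ are compact and open. Suppose an l.c.\ group $G$ acts on a tree preserving a $\Pi$-structure, with compact open edge stabilizers and finitely many orbits. Then the resulting map $G\to\UU(\Pi)$ is copci.
\end{lemma}
\begin{proof}
Each $\Gamma_v$ acts properly on its coset spaces, so $\UU(\Pi)$ is a closed permutation group. A subgroup fixing an edge at $x$ acts on the chart at $x$ through a compact subgroup of $\Gamma_{p(x)}$. It therefore has finite orbits on the edges at $x$. By induction an edge stabilizer has only finite orbits, hence is compact.

Its preimage in $G$ is compact and open, so the map is continuous and proper. The image is cocompact because there are finitely many orbits.
\end{proof}

A terminal tree for $G$ gives a pattern $\Pi$ on the quotient graph. A one-ended vertex carries the group $G_v$ and the labels $(G_e,1)$. A compact vertex is plain, with indices $[G_v:G_e]$. By the lemma there is a copci $G\to\UU(\Pi)$.

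\subsection{Moves}
For edge-indexed graphs, moves (2)--(4) below appear in \cite{MSW02,Car18}.

\begin{lemma}\label{lem:moves}
There is a copci $\UU(\Pi)\to\UU(\Pi')$ in each of the following cases.
\begin{enumerate}
\item \textbf{Coarsening.} A label $(U,m)$ is replaced by $(U',m[U':U])$, where $U'\ge U$ is compact open.
\item \textbf{Collapse.} An edge $e$ of index $1$ goes from a plain vertex $x$ to $w\ne x$, and $\bar e$ has label $(U,m)$. The edge is contracted to $w$, and each other edge $f$ starting at $x$ now starts at $w$ with label $(U,m\,m_f)$.
\item \textbf{Covering.} There is a graph map $\Pi\to\Pi'$ preserving the groups $\Gamma_v$ and $U_e$, such that at each vertex of $\Pi$ the indices of the lifts of an edge $e'$ add up to $m_{e'}$.
\item \textbf{Slide.} A plain vertex carries a $(1,k)$-loop $\ell$, and the index of another edge $f\ne\ell,\bar\ell$ starting there is multiplied by $k$.
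\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:universal} it suffices to build a $\Pi'$-structure equivariantly from $T_\Pi$.

For (1), compose the charts with $\Gamma_v/U\to\Gamma_v/U'$. For (2), contract the stars formed by the lifts of $e$, and give each moved edge the chart value of the lift of $\bar e$ leading to it. For (3), compose $p$ with the covering.

For (4), each lift $x$ of the vertex starts a unique lift of $\ell$, which ends at a vertex $\sigma(x)$. The map $\sigma$ is $k$-to-one. Move the initial vertex of each lift of $f$ from $x$ to $\sigma(x)$. The result is again a tree.
\end{proof}

\section{Normal forms and upper bounds}\label{sec:upper}

Write $\Pi\approx\Pi'$ if $d(\UU(\Pi),\UU(\Pi'))$ is bounded by an absolute constant. We use transitivity only boundedly many times. Any number of moves in the same direction counts as one arrow, since copci homomorphisms compose.

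The \textbf{loop degree} of a plain vertex is the sum of the indices of all oriented loops at it. The vertex is \textbf{rich} if its loop degree is at least $5$.

Suppose a plain vertex has loop degree $n>0$. After subdividing its loops, which is inverse to a collapse, the pattern covers the one in which these loops are replaced by a single $(n,2)$-edge to a plain leaf. So, up to $\approx$, we may \textbf{regroup} the loops at all plain vertices at once in any way that preserves loop degrees.

The next lemma builds on the idea of sliding across a $(1,2)$-edge, which is taken from \cite{Car18}.

\begin{lemma}\label{lem:rich}
Suppose $\Pi$ and $\Pi'$ differ only in the loops at, and the indices of edges starting at, some vertices that are rich in both. Then $\Pi\approx\Pi'$.
\end{lemma}
\begin{proof}
We work at all these vertices at once. At one of them, let $n,n'$ be the loop degrees and let $m_f,m'_f$ be the indices of the non-loop edges.

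In $\Pi$, regroup the loops into a $(1,2)$-loop and a $(1,n-4)$-loop. Slide the end of index $1$ of the second loop $j$ times around the first. The loop degree becomes $n+2^j-1$. For large $j$, regroup into a $(1,2)$-loop, $n'$ loops of type $(1,1)$, a $(1,m'_f)$-loop for each $f$, and one further loop.

Slide each $f$ around its own loop. Slide one end of each of the $n'$ loops around the $(1,2)$-loop. Now $f$ has index $m_fm'_f$ and the loop degree is $n+n'+2^j-1$. These values are symmetric in $\Pi$ and $\Pi'$, so a last regrouping finishes the proof.
\end{proof}

\begin{lemma}\label{lem:start}
If $G$ has a free part, it is at absolutely bounded distance from some $\UU(\Pi)$, where $\Pi$ has a rich vertex and the noncompact groups $\Gamma_v$ are, up to isomorphism, exactly the factors of $G$.
\end{lemma}
\begin{proof}
Start with the pattern of a terminal tree exhibiting the free part. It has a connected plain subgraph $\Sigma$ covered by a subtree with infinitely many ends.

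We first treat $\Sigma$ as in \cite{Car18}. Collapse until no non-loop edge of $\Sigma$ has index $1$. Pass to the covering in which each non-loop $(a,b)$-edge of $\Sigma$ is replaced by a $(1,1)$-edge and an $(a-1,b-1)$-edge. Collapse a maximal subtree of $(1,1)$-edges. Now $\Sigma$ is a single vertex. The subtree covering it still has infinitely many ends, so its loop degree $n$ is at least $3$.

Regroup these loops into one $(1,n-1)$-loop. Pass to the double cover of the pattern that unwinds this loop, and collapse one of its two lifts. The other lift becomes a $(1,(n-1)^2)$-loop, so its vertex is rich.
\end{proof}

A \textbf{star} is a pattern with a single plain vertex, the centre, which is rich, and in which every other vertex is a leaf attached to the centre.

\begin{prop}\label{prop:star}
Let $\Pi$ have a rich vertex. Then $\Pi\approx S$ for every star $S$ with the same set of noncompact vertex groups up to isomorphism.
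\end{prop}
\begin{proof}
Choose any label $(U_v,m_v)$ for each non-plain vertex $v$ of $\Pi$. In Steps 1 and 2 we reach a star whose leaves are these vertices with these labels.

\emph{Step 1: making all plain vertices rich.}
Subdivide so that each edge $e$ starting at a non-plain vertex ends at its own plain vertex $x_e$, which has no other edge to a non-plain vertex. Write $H=\UU(\Pi)$ as the fundamental group of a graph of groups, using a lift of a maximal subtree of $\Pi$. The pointwise stabilizer $V$ of this lift is compact and open.

Let $r$ be three times the number of plain vertices, and put $H^+=H*_V(V\times\FF_r)$. This group is obtained by adding $r$ loops with edge group $V$, and each loop may be placed at any plain vertex. The actions at non-plain vertices are unaffected. By Lemma~\ref{lem:universal}, $H^+$ has a copci to the universal group of each resulting pattern.

Placing all loops at the rich vertex gives a pattern $\approx\Pi$, by Lemma~\ref{lem:rich}. Placing three at each plain vertex makes all of them rich.

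\emph{Step 2: making all other vertices leaves.}
For each edge $e$ starting at a non-plain vertex $v$, put $k_e=m_v[U_e:U_e\cap U_v]$. By Lemma~\ref{lem:rich} we may assume that $\bar e$ has index $1$, that $x_e$ has three loops, and that all other oriented edges at $x_e$ have index $k_e$.

Collapse all the edges $\bar e$. Each edge at $v$ now has a label $(U_e,m_ek_e)$. This is a coarsening of $(U_e\cap U_v,m_em_v)$, which also coarsens to a label $(U_v,m)$ with $m$ divisible by $m_v$. Once all labels at $v$ have this last form, the pattern is a collapse of one in which $v$ is a leaf labelled $(U_v,m_v)$. That leaf is attached to a new plain vertex with at least three loops.

The plain vertices are now rich and span a connected subgraph. By Lemma~\ref{lem:rich}, make all indices in a maximal subtree of this subgraph equal to $1$. Collapsing the subtree gives the desired star.

\emph{Step 3: comparing stars.}
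Apply Steps 1 and 2 to both $\Pi$ and $S$, with labels that depend only on the isomorphism type of the vertex group. Identifying leaves of the same type is a covering. The two stars so obtained differ only at the centre, and Lemma~\ref{lem:rich} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lower bound is Lemma~\ref{lem:factors}. Assume $D=D(G,G')<\infty$. Choose finitely many pairs $(\Gamma_i,\Gamma_i')$ of factors of $G$ and $G'$ with $d_0(\Gamma_i,\Gamma'_i)\le D$, so that every factor of either group appears up to conjugacy. Inserting identity maps, we get commations of a common length $2s\le D+2$,
\[\Gamma_i=\Lambda_i^0\leftarrow\Lambda_i^1\rightarrow\Lambda_i^2\leftarrow\dots\rightarrow\Lambda_i^{2s}=\Gamma_i' ,\]
in which all groups have compact open subgroups.

Fix $i$ and omit it from the notation. For even $j$ choose a compact open subgroup $U^j\le\Lambda^j$. For odd $j$ and $j'=j\pm1$, the group $\Lambda^j$ has finitely many orbits on $\Lambda^{j'}/U^{j'}$. Choose a point in each orbit. Their stabilizers $S_1,\dots,S_t$ are compact and open. Let $V^j$ be a compact open subgroup contained in all of them, for both values of $j'$.

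If $m^{j'}$ is divisible by every $[S_k:V^j]$, then the disjoint union of
\[ r^j=m^{j'}\sum_{k}\frac1{[S_k:V^j]} \]
copies of $\Lambda^j/V^j$ has an equivariant $m^{j'}$-to-one map onto $\Lambda^{j'}/U^{j'}$. The two values of $j'$ give the same $r^j$ exactly when $m^{j+1}/m^{j-1}$ is a certain positive rational number. So we can choose $m^0,m^2,\dots,m^{2s}$ to meet all these conditions.

Let $N$ exceed every $r_i^j$. Define patterns $\Pi^j$ having one plain vertex with three $(1,1)$-loops, and one vertex with group $\Lambda_i^j$ for each $i$.
\begin{itemize}
\item For even $j$, join the vertex $\Lambda_i^j$ to the centre by one edge labelled $(U_i^j,m_i^j)$, whose inverse has index $N$.
\item For odd $j$, join it by $r_i^j$ edges labelled $(V_i^j,1)$, whose inverses have indices adding up to $N$.
\end{itemize}
For odd $j$, composing the charts with the equivariant maps above gives an invariant $\Pi^{j\pm1}$-structure on $T_{\Pi^j}$. Hence $d(\UU(\Pi^0),\UU(\Pi^{2s}))\le 2s$.

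Both $\Pi^0$ and $\Pi^{2s}$ are stars. By Lemma~\ref{lem:start} and Proposition~\ref{prop:star}, their universal groups are at absolutely bounded distance from $G$ and $G'$ respectively.
\end{proof}

\section{Rigid groups with prescribed torsion}\label{sec:rigid}

We prove Theorem~\ref{thm:rigid} by gluing hyperbolic $3$-manifold groups to a group containing $P$. Obtaining rigidity from a tree of rigid pieces is a known strategy, see \cite{MSSW} and its references. For the use of amalgams to remove finite quotients, compare \cite{Bri98}.

We need the following facts on hyperbolic space $\HH^3$.
\begin{itemize}
\item There are nonarithmetic cocompact lattices $R$ in $\Isom(\HH^3)$. By Margulis, the commensurator $R^*$ of such a lattice is discrete. By Mostow, isomorphisms between cocompact lattices are induced by conjugation. See \cite{MR03}.
\item A compactly generated l.c.\ group quasi-isometric to $\HH^3$ has a copci to $\Isom(\HH^3)$. This is the Sullivan--Tukia theorem in the form of \cite[\S19.3]{Cor18}.
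\end{itemize}

\subsection{A free subgroup that normally generates}

\begin{lemma}\label{lem:malnormal}
Let $R$ be a torsion-free subgroup of finite index in a cocompact lattice $R^*<\Isom(\HH^3)$. For all large $n$ there is a free subgroup $H<R$ of rank $n$ that normally generates $R$, and such that $H\cap rHr^{-1}$ is cyclic for every $r\in R^*\setminus H$.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_n$ be nontrivial elements generating $R$, with repetitions allowed. Choose nontrivial $a_1,\dots,a_n\in R$ whose axes $Y_i$ lie in distinct $R^*$-orbits, none of which contains the axis of any $g_j$.

We can arrange that, in $R^*$,
\begin{equation}\label{eq:stab}
\Stab(Y_i)\cap\Stab(Y_j)=1\qquad(i\ne j).
\end{equation}
Indeed, $\Stab(Y_i)$ acts properly discontinuously on the sphere at infinity minus two points, and its nontrivial elements have nowhere dense fixed sets. So some open set $O$ is moved off itself by all nontrivial elements of the groups $\Stab(Y_i)$ with $i<j$. Replace $a_j$ by an $R$-conjugate with both fixed points in $O$.

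Let $\mathcal L$ consist of the $R^*$-translates of the axes of all $a_i$ and $g_i$. By discreteness, $\mathcal L$ has \emph{bounded overlaps}: the intersection of the $\delta$-neighbourhoods of two distinct lines of $\mathcal L$ has diameter bounded in terms of $\delta$. For large $N$ put $h_i=a_i^Ng_ia_i^{-N}$ and $H=\langle h_1,\dots,h_n\rangle$. This group normally generates $R$.

Let $w$ be a cyclically reduced word in the $h_i$ involving at least two of them. Read $\cdots www\cdots$ in the syllables $a_i^{N}$, $g_i^k$, $a_i^{-N}$, and join the corresponding orbit points of a base point by geodesic segments. With constants independent of $w$ and $N$:
\begin{itemize}
\item each segment lies near a line of $\mathcal L$;
\item any three consecutive such lines are distinct;
\item the $a$-segments have length at least $\varepsilon N$, and one of any two consecutive segments is an $a$-segment.
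\end{itemize}
A subpath of length less than $\varepsilon N$ meets at most three segments. By bounded overlaps it is geodesic up to a uniform additive error. For large $N$, the local-to-global principle \cite[Chapter 3]{CDP90} shows that the whole path is a uniform quasi-geodesic. Thus $w\ne1$, so $H$ is free on the $h_i$. Moreover the path is at uniformly bounded Hausdorff distance from the axis of $w$.

Fix $\delta$, independent of $w$ and $N$, so that each $a$-segment lies within $\delta$ of both its line and this axis. Say that an $R^*$-translate of some $Y_i$ \emph{shadows} a loxodromic element if it stays within $2\delta$ of the axis of that element along a length $\varepsilon N/2$.

The lines of the $a$-segments shadow $w$. Conversely, a line shadowing $w$ runs close to at most three consecutive segments. It therefore runs close to one of them along a length that tends to infinity with $N$, so it is the line of that segment. Thus the lines shadowing $w$, in their order along its axis, are exactly the lines of the $a$-segments.

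Two consecutive shadowing lines in different $R^*$-orbits have the form $hY_i,hY_j$ with $h\in H$ and $i\neq j$, and such a pair exists. The same holds for $H$-conjugates of $w$. Conjugates of powers of the $h_i$ have no shadowing lines, by bounded overlaps.

Now let $u\in H\cap rHr^{-1}$, and suppose $u$ is not conjugate in $H$ to a power of some $h_i$. Comparing the lines that shadow $u$ and $r^{-1}ur$, we find $h,h'\in H$ and $i\ne j$ with $hY_i=rh'Y_i$ and $hY_j=rh'Y_j$. By \eqref{eq:stab}, $r\in H$.

So if $r\notin H$, every element of $H\cap rHr^{-1}$ is elliptic in the Bass--Serre tree of $\langle h_1\rangle*\dots*\langle h_n\rangle$. Edge stabilizers are trivial, so this subgroup fixes a vertex and is cyclic.
\end{proof}

\subsection{The construction}
Call an embedding \textbf{exact} if it induces a bijection on conjugacy classes of finite subgroups. Exact embeddings compose. The embedding $P\to P\times K$ is exact if $K$ is torsion-free. So is the inclusion of a vertex group in a graph of groups whose edge groups and other vertex groups are torsion-free.

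\emph{Finite generation and presentation.}
The Higman--Neumann--Neumann embedding of $P$ in a $2$-generator group is an HNN extension of $P*\FF_2$ along free subgroups \cite[IV.3]{LS77}. It is exact and preserves recursive presentability. So assume $P=F/N$ with $F$ free of finite rank.

If $N$ is recursively enumerable, we use Higman's rope trick \cite[IV.7]{LS77}. The double $\Delta=F*_NF$ is torsion-free and recursively presented. Every such group embeds in a torsion-free finitely presented group $K$ \cite{Chi14}. Let $\psi\colon\Delta\to P$ be the quotient map on the first copy of $F$ and trivial on the second. Form the HNN extension of $K\times P$ that conjugates $(g,1)$ to $(g,\psi(g))$ for all $g\in\Delta$.

The group $P$ embeds exactly in this extension. The extension is finitely presented, because each relator of $P$ follows by conjugating the equality of its two copies in $\Delta$. In this case we replace $P$ by the extension.

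\emph{The central group.}
Let $Q$ be Higman's group \cite[I.1.4]{Ser80}. It is infinite, torsion-free and finitely presented, and has no nontrivial finite quotient. The group $P*\ZZ$ is generated by finitely many elements of infinite order. Amalgamate a copy of $Q$ along each of the cyclic groups they generate, and call the result $P^+$. Put
\[B=B_1\times B_2\times B_3,\qquad B_1=P^+*Q,\quad B_2=B_3=Q*Q .\]
Then $P$ embeds exactly in $B$, and $B$ is generated by copies of $Q$. Let $b_1=1,b_2,\dots,b_k$ generate $B$, with each $b_j$ in a single factor.

\emph{The leaves.}
Let $R_1,\dots,R_k$ be torsion-free subgroups of distinct finite indices in a nonarithmetic cocompact lattice, whose commensurator we denote by $R^*$. By Mostow rigidity they are pairwise nonisomorphic. Fix $n\ge3$ for which Lemma~\ref{lem:malnormal} applies to all of them.

Each free product $B_\alpha$ contains a copy of $\FF_n=\langle y_1,\dots,y_n\rangle$ acting freely on its Bass--Serre tree. Let $\iota\colon\FF_n\to B$ be the resulting diagonal embedding. Put
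\[H_j=\langle\iota(y_1),\dots,\iota(y_{n-1}),\iota(y_n)b_j\rangle,\qquad H_0=\langle\iota(y_1),\iota(y_2)\rangle .\]
Projecting to a suitable factor shows that $H_j$ is free of rank $n$. The groups $H_1,\dots,H_k$ generate $B$, and all contain $H_0$.

Identify $H_j$ with a subgroup of $R_j$ given by Lemma~\ref{lem:malnormal}. Let $A$ be the group obtained by amalgamating each $R_j$ to $B$ along $H_j$.

The embedding $P\to A$ is exact, and $A$ is finitely presented if $P$ is. The group $A$ is generated by the $R_j$ and normally generated by $B$, so it has no nontrivial finite quotient. It is one-ended, since the vertex groups are one-ended and the edge groups are infinite.

\begin{lemma}\label{lem:centralizer}
Only the identity of $A$ centralizes a subgroup of finite index in $H_0$. In particular, $A$ has no nontrivial finite normal subgroup.
\end{lemma}
\begin{proof}
Suppose $g$ centralizes such a subgroup $H'$. Then $H'$ fixes the vertices $B$ and $gB$ of the Bass--Serre tree. If these differ, $H'$ fixes two edges at a vertex of type $R_j$, so it is cyclic by Lemma~\ref{lem:malnormal}. This is false, so $g\in B$.

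In a free product, the centralizer of a hyperbolic element is infinite cyclic. A nonabelian free group of hyperbolic elements therefore has trivial centralizer. Hence every coordinate of $g$ is trivial.
\end{proof}

\subsection{Quasi-isometries}
Give $A$ the word metric for a union of finite generating sets of the vertex groups. Call the left cosets of the vertex groups \textbf{pieces}, and those of the edge groups \textbf{walls}. They are the vertices and edges of the Bass--Serre tree.

Each wall determines two \textbf{halves} of $A$, the unions of the pieces on its two sides. Every path from one half to the other meets the wall. Thus the $\rho$-neighbourhoods of two distinct pieces intersect inside the $\rho$-neighbourhood of a wall. Such a neighbourhood has asymptotic dimension $1$, so no piece and no copy of $\ZZ^2$ coarsely embeds in it.

The next lemma is a coarse separation argument of a familiar kind, compare \cite{MSW03}.

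\begin{lemma}\label{lem:separation}
Let $f\colon X\to A$ be a coarse embedding, where $X=\RR^3$ or $\HH^3$. Then $f(X)$ lies in a neighbourhood of one piece, of radius depending only on the control functions of $f$.
\end{lemma}
\begin{proof}
Choose $\rho$ so that points at distance at most $1$ have images at distance at most $\rho$. Let $\Omega$ be a wall. Its $\rho$-neighbourhood $\Omega^+$ can be coloured with colours $2$ and $3$ so that monochromatic chains with steps at most $\rho$ have diameter at most some $\beta$, independent of $\Omega$.

Choose $\ell$ so that points at distance at least $\ell$ have images more than $\beta$ apart. Choose $\rho_1$ so that $f$ maps the $2\ell$-ball about $p$ outside $\Omega^+$ whenever $d(f(p),\Omega)>\rho_1$.

We claim that $f(X)$ lies in the $\rho_1$-neighbourhood of one of the halves of $\Omega$. Otherwise there are $p,q$ whose images lie in opposite halves, both further than $\rho_1$ from $\Omega$. Normal exponential coordinates along the geodesic $[p,q]$ give a continuous map
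\[[0,d(p,q)]\times[0,\ell]^2\longrightarrow X\]
that does not decrease distances. Take a grid in this box so fine that neighbouring points, including diagonal neighbours, are at distance at most $1$ in $X$. Colour a grid point by the colour of its image under $f$, using colour $1$ outside $\Omega^+$.

By the three-dimensional Hex theorem \cite{Gal79}, for some $i$ a chain of neighbours of colour $i$ joins the two faces orthogonal to the $i$-th axis. For $i=2,3$ this contradicts the choice of $\ell$. For $i=1$, extend the chain to $p$ and $q$ inside their $2\ell$-balls. Its image gives a path from $f(p)$ to $f(q)$ that avoids $\Omega$, which is impossible. This proves the claim.

Orient each edge of the Bass--Serre tree towards a half as in the claim, and follow the arrows from any vertex. An infinite ray would give nested halves with empty intersection, all meeting a fixed finite ball. So we reach a piece towards which all incident edges point. Its $\rho_1$-neighbourhood contains $f(X)$.
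\end{proof}

\begin{corollary}\label{cor:pieces}
A quasi-isometry $f$ of $A$ maps each piece to within bounded Hausdorff distance of a unique piece. The bound depends only on the constants of $f$.
\end{corollary}
\begin{proof}
The lemma applies directly to the cosets of each $R_j$. Let $Z\cong\ZZ^3$ be a product of infinite cyclic subgroups of the $B_\alpha$. Each set $f(gZ)$ lies uniformly near a piece. The cosets $gZ$ and $gb_jZ$ contain parallel copies of $\ZZ^2$, so they give the same piece. Hence $f(gB)$ also lies uniformly near one piece.

Apply the same argument to a quasi-inverse of $f$. No piece lies in a neighbourhood of another, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
It remains to prove (3) and that all automorphisms are inner. We use the following consequence of Lemma~\ref{lem:malnormal}.
\begin{itemize}
\item[$(\dagger)$] Let $V\ne R_j$ be a piece and let $r\in R^*$. If a subgroup of finite index in $rH_jr^{-1}$ lies in $R_j\cap\Stab_A(V)$, then $r\in R_j$.
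\end{itemize}
Indeed, $R_j\cap\Stab_A(V)$ lies in an edge group $aH_ja^{-1}$ with $a\in R_j$, so $a^{-1}r\in H_j$.

\emph{Automorphisms.}
Let $\theta$ be an automorphism of $A$. By Corollary~\ref{cor:pieces}, both $\theta$ and $\theta^{-1}$ map piece stabilizers into piece stabilizers, so they permute them. The groups $B,R_1,\dots,R_k$ are pairwise nonisomorphic, so $\theta(R_j)$ is conjugate to $R_j$.

After composing with an inner automorphism, $\theta$ acts on $R_j$ as conjugation by some $r\in R^*$. Applying $(\dagger)$ to the piece stabilized by $\theta(B)$ gives $r\in R_j$. So the original $\theta$ agrees on $R_j$ with conjugation by some $g_j\in A$. By Lemma~\ref{lem:centralizer} all $g_j$ are equal, and $\theta$ is inner.

\emph{The action of $L$ on pieces.}
Let $\varphi\colon M\to L$ be as in (3), and let $\pi\colon M\to A$ be the quotient map. The group $L$ acts properly and cocompactly on a connected locally finite graph, with open stabilizers \cite{KM08}. The $M$-action identifies this graph with $A$ up to quasi-isometry. By Corollary~\ref{cor:pieces}, $L$ permutes the pieces, and $\varphi(m)$ acts as $\pi(m)$.

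The stabilizer $L_V$ of a piece $V$ is open. Indeed, an element fixing a point near $V$ sends $V$ to one of finitely many pieces. Each of these other than $V$ is excluded by also fixing a point near $V$ and far from that piece.

\emph{The stabilizers of the leaves.}
Write $L_j=L_{R_j}$ and $M_j=\pi^{-1}(R_j)=\varphi^{-1}(L_j)$. By Lemma~\ref{lem:open}, $M_j\to L_j$ is copci, so there is a copci $\pi_j\colon L_j\to\Isom(\HH^3)$. A cocompact subgroup of $\Isom(\HH^3)$ has no nontrivial compact normal subgroup. The image of $\pi_j$ has a compact identity component, so it is discrete. By Mostow rigidity we may assume $\pi_j\varphi=\pi$ on $M_j$. Then $R_j\le\pi_j(L_j)\le R^*$.

Let $l\in L_j$, put $r=\pi_j(l)$, and let $V$ be the piece $l\cdot B$. The open subgroup $O=L_j\cap L_V$ satisfies $rH_jr^{-1}\le\pi_j(O)$. By Lemma~\ref{lem:open}, $R_j\cap\Stab_A(V)$ has finite index in $\pi_j(O)$. So $(\dagger)$ gives $r\in R_j$.

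Thus $L_j=\varphi(M_j)K_j$, where $K_j=\ker\pi_j$ is compact open and $L_j/K_j\cong R_j$. The group $L_B$ is quasi-isometric to $B$, so it is not hyperbolic. Hence $L_B,L_1,\dots,L_k$ are pairwise nonisomorphic, and $L$ preserves the set of cosets of each $R_j$. It follows that
\[L=\varphi(M)K_j,\qquad\varphi^{-1}(K_j)=\ker\pi .\]

\emph{Conclusion.}
The set $\pi(\varphi^{-1}(K_iK_j))$ is finite. It is invariant under conjugation by $H_0$, because $\varphi(\pi^{-1}(H_0))$ normalizes both $K_i$ and $K_j$. By Lemma~\ref{lem:centralizer} it equals $\{1\}$.

Write an element of $K_i$ as $\varphi(m)u$ with $u\in K_j$. Then $\varphi(m)\in K_iK_j$, so $m\in\ker\pi$ and $\varphi(m)\in K_j$. Hence all the $K_j$ are equal to one group $K$. It is normalized by every $\varphi(M_j)$, hence by $\varphi(M)$, hence by $L$. Finally $L/K\cong A$.\qed

\section{Rooted groups and lower bounds}\label{sec:lower}

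Let $A$ and $C$ be as in Section~\ref{sec:examples}. In a group of type $A$, the compact open normal subgroup with quotient $A$ is unique. Let $M\to L$ be a copci between groups with compact open subgroups. By Theorem~\ref{thm:rigid}, $M$ is of type $A$ if and only if $L$ is, and then the map induces an isomorphism of the quotients. The same holds for $C$. Since $A$ has no outer automorphism, conjugacy classes of subgroups of such a quotient are canonically identified with those of $A$.

In this section all groups $G$ are accessible, have infinitely many ends, and have only factors of type $A$ or $C$. By Lemma~\ref{lem:factors}, this class is closed under commability. A terminal tree has $A$-vertices, $C$-vertices and compact vertices.

Let $W_x$ be the largest compact normal subgroup of the vertex stabilizer $G_x$. Unless $x$ is an $A$-vertex, $W_x$ contains every compact subgroup of $G_x$.

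\subsection{Two invariants}

\begin{definition}
The group $G$ is \textbf{rooted} if it is generated by its factors and its compact subgroups, has exactly one conjugacy class of factors of type $A$, and each of its compact subgroups lies in a factor of type $A$.
\end{definition}

A rooted group is generated by unimodular open subgroups and compact subgroups, so it is unimodular. Let $\mu$ be a Haar measure. Define the \textbf{weight} of $G$ as
\[\omega(G)=\sum_{c}\frac{\mu(W_a)}{\mu(W_c)} ,\]
where $a$ is an $A$-vertex and $c$ runs over representatives of the orbits of $C$-vertices. This does not depend on the tree. The groups $G_v$ of Section~\ref{sec:examples} are rooted and have weight $1/2$.

The \textbf{height} of a vertex in a terminal tree is its distance to the set of $A$-vertices. An edge is \textbf{descending} if it decreases the height.

\begin{lemma}\label{lem:rooted}
Let $T$ be any terminal tree for $G$. Then $G$ is rooted if and only if the following hold:
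\begin{enumerate}
\item there is an $A$-vertex, and adjacent vertices have different heights;
\item at each vertex $x$ of positive height, the descending edges form a $G_x$-set isomorphic to $G_x/W_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1) and (2). The quotient graph is connected and has as many geometric edges as vertices of positive height. So it is a tree with exactly one $A$-vertex, and $G$ is generated by vertex stabilizers. A compact subgroup fixes a vertex, and by (2) it fixes a descending path from there to an $A$-vertex.

Conversely, let $G$ be rooted. The quotient graph is a tree with one $A$-vertex, and height is the distance to that vertex in the quotient. This gives (1), and shows that $G_x$ is transitive on the descending edges at $x$.

Let $e$ be one of these edges, so that $G_e\le W_x$. The group $W_x$ fixes a path from $x$ to an $A$-vertex, and this path must cross the orbit of $e$. So $W_x$ is conjugate into $G_e$. By unimodularity $G_e=W_x$.
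\end{proof}

\begin{lemma}\label{lem:invariance}
Let $G\to G'$ be copci. Then $G$ is rooted if and only if $G'$ is, and in that case $\omega(G)=\omega(G')$.
\end{lemma}
\begin{proof}
Use a terminal tree for $G'$. Types and heights are the same for both groups, and so is condition (1) of Lemma~\ref{lem:rooted}. At a compact vertex, condition (2) says that there is exactly one descending edge.

At a $C$-vertex $x$, the map $G_x/W_x\to G'_x/W'_x$ is bijective. So (2) for $G'$ implies (2) for $G$. If (2) holds for $G$ and $e$ is descending, this bijection factors as
\[G_x/W_x\longrightarrow G'_x/G'_e\longrightarrow G'_x/W'_x ,\]
where the first map is bijective. Hence $G'_e=W'_x$, which is (2) for $G'$.

For a compact open subgroup $U\le G'$, let $\nu(U)$ be the sum of $1/\mu(G_y)$ over representatives $y$ of the $G$-orbits in $G'/U$. Counting orbits gives $\nu(V)=[U:V]\,\nu(U)$ for open $V\le U$. So $\nu(U)=\kappa/\mu'(U)$ for a constant $\kappa$, where $\mu'$ is a Haar measure on $G'$.

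Take $U=W'_x$, with $x$ an $A$-vertex or a $C$-vertex. The group $G_x$ is transitive on $G'_x/W'_x$ with stabilizer $W_x$, and likewise at each translate of $x$. Therefore
\[\sum_{y\in G\backslash G'x}\frac1{\mu(W_y)}=\frac{\kappa}{\mu'(W'_x)} .\]
Summing over the $C$-vertices and dividing by the formula for the $A$-vertices gives $\omega(G)=\omega(G')$.
\end{proof}

\begin{remark}\label{rem:needed}
The group $A*C*\FF_2$ is not rooted, so it is not commable with $G_v$. Yet $D(G_v,A*C*\FF_2)\le1$. So Theorem~\ref{thm:A} needs a free part in both groups.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:position}}
Let $G$ be commable with some $G_v$. By Lemma~\ref{lem:invariance} it is rooted of weight $1/2$. Normalize $\mu(W_a)=1$ for $A$-vertices $a$.

Suppose $c$ is a $C$-vertex and $W_c$ fixes the $A$-vertex $a$. The image $F$ of $W_c$ in $G_a/W_a\cong A$ is finite. Call its conjugacy class a \textbf{position} of $G$. Every $W_c$ fixes some $A$-vertex, and the set of positions does not depend on the terminal tree.

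We have $\mu(W_c)=|F|/[W_a:W_a\cap W_c]$. The order $|F|$ divides $4$, and the weight forces $\mu(W_c)\ge2$. Thus $F\ne1$, and one of two cases occurs:
\begin{itemize}
\item[(I)] There is one orbit of $C$-vertices, and $\mu(W_c)=2$.
\item[(II)] There are two orbits of $C$-vertices, and $\mu(W_c)=4$ for both. Every position $F$ has order $4$, and $W_c$ is its full preimage in $G_a$.
\end{itemize}

\emph{Every position comes from a descending path.}
Suppose $W_c$ fixes $a$, and walk from $a$ towards $c$. A compact vertex has only one descending edge, so the walk ascends until it first meets a noncompact vertex $c'$. This is a $C$-vertex fixed by $W_c$. So $W_c\le W_{c'}$, and the two groups are equal because their measures agree. The position is therefore given by the descending path from $c'$ to $a$.

In case (I) such paths form one orbit, so there is only one position.

\emph{Positions under a copci.}
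Let $G\to G'$ be copci, and use a terminal tree for $G'$. Each descending path from a $C$-vertex to an $A$-vertex gives positions $F$ of $G$ and $F'$ of $G'$ with $F\le F'$. All positions of both groups arise in this way.

If either group has more than one position, then it has two orbits of $C$-vertices, and so $G$ is in case (II). Then $F=F'$ for every path, and the two groups have the same set of positions. Hence having a unique position is invariant under commability.

The group $G_v$ has the unique position $E_v$. So $G$ has a unique position $\lambda(G)$, and (1) and (2) of the proposition hold.

\emph{The groups $L_e$.}
Let $\Pi_e$ be the pattern on a path with three vertices, defined as follows. The middle vertex is plain. One end carries $A$ with label $(F_e,1)$, and the edge towards it has index $1$. The other end carries $C$ with label $(\{1\},1)$, and the edge towards it has index $2$. Put $L_e=\UU(\Pi_e)$.

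Suppose $\lambda(G)\le F_e$, and let $\tilde F$ be the preimage of $F_e$ in $G_a$. It has measure $4$. In the quotient graph of groups of a terminal tree, each compact vertex group equals the group of its descending edge. Collapse these edges.

In case (I), after conjugation, $G=G_a*_{W_c}G_c$ with $W_c$ of index $2$ in $\tilde F$. We rewrite this as
\[G=G_a*_{\tilde F}\tilde F*_{W_c}G_c .\]

In case (II) there remain two $C$-vertices $c,c'$. If both are adjacent to $a$, both edge groups are conjugate to $\tilde F$ in $G_a$. If instead $c'$ is attached to $c$, then $W_{c'}\le W_c$, so $W_{c'}=W_c$, and this group is conjugate to $\tilde F$. Either way, $G$ is the amalgam of $G_a$, $G_c$ and $G_{c'}$ over one central vertex group $\tilde F=W_c=W_{c'}$.

In both cases the Bass--Serre tree of the last decomposition carries an invariant $\Pi_e$-structure. Lemma~\ref{lem:universal} gives a copci $G\to L_e$, which proves (3).\qed

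\begin{thebibliography}{MSSW}

\bibitem[BK90]{BK90} H. Bass and R. Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. \textbf{3} (1990), 843--902.

\bibitem[Bri98]{Bri98} M. R. Bridson, \emph{Controlled embeddings into groups that have no non-trivial finite quotients}, Geom. Topol. Monogr. \textbf{1} (1998), 99--116.

\bibitem[Car18]{Car18} M. Carette, \emph{Commability of groups quasi-isometric to trees}, Ann. Inst. Fourier \textbf{68} (2018), 1365--1398; arXiv:1312.0278.

\bibitem[Chi14]{Chi14} M. Chiodo, \emph{On torsion in finitely presented groups}, Groups Complex. Cryptol. \textbf{6} (2014), 1--8.

\bibitem[CDP90]{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Cor15]{Cor15} Y. Cornulier, \emph{Commability and focal locally compact groups}, Indiana Univ. Math. J. \textbf{64} (2015), 115--150.

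\bibitem[Cor18]{Cor18} Y. Cornulier, \emph{On the quasi-isometric classification of locally compact groups}, in: New directions in locally compact groups, Cambridge Univ. Press, 2018; arXiv:1212.2229.

\bibitem[Dun85]{Dun85} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[Gal79]{Gal79} D. Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem[Gie26]{Gie26} S. Giersbach, \emph{Quasi-isometries between graphs of totally disconnected locally compact groups}, arXiv:2608.30881.

\bibitem[KM08]{KM08} B. Kr\"on and R. G. M\"oller, \emph{Analogues of Cayley graphs for topological groups}, Math. Z. \textbf{258} (2008), 637--675.

\bibitem[LS77]{LS77} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MR03]{MR03} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

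\bibitem[MT]{MT} A. Mandal and R. Tomar, \emph{A note on quasi-isometry types of infinite-ended tdlc groups}, as cited in \cite{Gie26}.

\bibitem[MSSW]{MSSW} A. Margolis, S. Shepherd, E. Stark and D. Woodhouse, \emph{Graphically discrete groups and rigidity}, arXiv:2303.04843.

\bibitem[MSW02]{MSW02} L. Mosher, M. Sageev and K. Whyte, \emph{Maximally symmetric trees}, Geom. Dedicata \textbf{92} (2002), 195--233.

\bibitem[MSW03]{MSW03} L. Mosher, M. Sageev and K. Whyte, \emph{Quasi-actions on trees I. Bounded valence}, Ann. of Math. \textbf{158} (2003), 115--164.

\bibitem[PW02]{PW02} P. Papasoglu and K. Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. \textbf{77} (2002), 133--144.

\bibitem[RS]{RS} C. D. Reid and S. M. Smith, \emph{Groups acting on trees with Tits' independence property (P)}, arXiv:2002.11766.

\bibitem[Ser80]{Ser80} J.-P. Serre, \emph{Trees}, Springer, 1980.

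\bibitem[Smi17]{Smi17} S. M. Smith, \emph{A product for permutation groups and topological groups}, Duke Math. J. \textbf{166} (2017), 2965--2999.

\bibitem[Why99]{Why99} K. Whyte, \emph{Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999), 93--112.

\end{thebibliography}

\end{document}
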